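\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\ul{\mathrm{Ul}}
\def\ocm{\Omega\mathrm{CM}}
\def\ocms{\Omega\mathrm{CM}^\times}
\def\m{\mathfrak{m}}
\def\syz{\Omega}
\def\xx{\boldsymbol{x}}
\def\ba{\boldsymbol{a}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\lhom{\operatorname{\underline{Hom}}}
\def\lend{\operatorname{\underline{End}}}
\def\add{\operatorname{add}}
\def\ann{\operatorname{ann}}
\def\edim{\operatorname{edim}}
\def\Proj{\operatorname{Proj}}
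\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}

\begin{document}
\title[Ulrich modules, syzygies and tangent cones]{Cohen--Macaulay local rings whose Ulrich modules\\ are the syzygies of Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Cohen--Macaulay local rings over which the Ulrich modules are exactly the first syzygies, without free summands, of maximal Cohen--Macaulay modules. The answer depends only on the tangent cone. In dimension two its projectivization must be a plane conic. In higher dimension either the ring has multiplicity two or the tangent cone is the cone over the Veronese surface. For rings of minimal multiplicity and dimension $d$, we also determine when the $d$th syzygy of the residue field is isomorphic to its canonical dual.
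\end{abstract}
\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d$. A maximal Cohen--Macaulay module is {\em Ulrich} if its number of generators equals its multiplicity \cite{U,BHU}. Nonzero Ulrich modules need not exist \cite{IMWZ}, but they are plentiful when $R$ has minimal multiplicity. Indeed, let $\ul(R)$ be the category of Ulrich modules, and let $\ocms(R)$ consist of those first syzygies of maximal Cohen--Macaulay modules that have no free summand. Minimal multiplicity gives $\ocms(R)\subseteq\ul(R)$. This paper is about the equality
\[
\ul(R)=\ocms(R).\tag{$*$}
\]

Kobayashi and Takahashi \cite[Theorem B]{KT} studied $(*)$ for singular rings with minimal multiplicity and a canonical module $\omega$. Write $(-)^\dag=\Hom_R(-,\omega)$. They showed that $(*)$ is equivalent to $(\syz^dk)^\dag\in\ocms(R)$ and to several related conditions. In particular it holds if $(\syz^dk)^\dag\cong\syz^dk$. They proved the converse in two cases: for $d=1$ and $k$ infinite, where $(*)$ means that $R$ is almost Gorenstein, and for complete normal complex surface singularities other than cyclic quotients. For cyclic quotient surface singularities, $(*)$ is decided by work of Nakajima and Yoshida \cite{NY}. Esentepe \cite{Es} has since refined the conditions of \cite{KT} in his study of stable annihilators. Dao, Dey and Dutta \cite{DDD} investigated the stronger condition $\ul(R)=\add\syz^dk$, and characterized it in dimension one and for complete complex surface singularities.

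Our main result lists all rings that satisfy $(*)$. It assumes nothing about the dimension, the multiplicity, the residue field or the existence of a canonical module.

\begin{thmm}\label{A}
Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d$. Put $G=\gr_\m R$ and $X=\Proj G$. Then $\ul(R)=\ocms(R)$ if and only if $R$ is singular, has minimal multiplicity, and satisfies one of the following.
\begin{enumerate}[\quad\rm(a)]
\item $d=0$, or $d=1$ and $X$ is Gorenstein.
\item $d=2$ and $X$ is a plane conic.
\item $d\ge3$ and $R$ has multiplicity two.
\item $d=3$ and $G$ is isomorphic to the second Veronese subring $k[s,t,u]^{(2)}$.
\end{enumerate}
\end{thmm}

Here a {\em plane conic} is a $k$-scheme abstractly isomorphic to the zero scheme of a nonzero quadratic form on $\PP^2_k$. It may be reducible or nonreduced, and rings of every multiplicity $e\ge2$ occur in (b).

The link between $(*)$ and the tangent cone is the stable endomorphism algebra of $\syz^dk$, which we identify with a generalized Clifford algebra of $G$. The same algebra settles the question of self-duality in every dimension.

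\begin{thmm}\label{B}
Let $R$ be a singular Cohen--Macaulay local ring of dimension $d$ with minimal multiplicity and a canonical module. The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\ul(R)=\ocms(R)$.
\item $\ann_R\lend_R((\syz^dk)^\dag)=\m$.
\item $(\syz^dk)^\dag\in\add\syz^dk$.
\item The exact category $\ul(R)$ is Frobenius.
\item The finite-dimensional $k$-algebra $\lend_R(\syz^dk)$ is self-injective.
\end{enumerate}
These conditions are also equivalent to $(\syz^dk)^\dag\cong\syz^dk$, with exactly one exception. If $d=2$ and $X\otimes_k\overline k$ is a conic whose two irreducible components have different degrees with respect to $\cO_X(1)$, then they hold but $(\syz^dk)^\dag\not\cong\syz^dk$.
\end{thmm}

The exception does occur; see Example \ref{fifth}. We give three applications. The last one answers \cite[Questions 1.10 and 1.11]{KT} in the negative.

\begin{thmm}\label{C}
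\begin{enumerate}[\rm(1)]
\item Let $R$ be a complete non-Gorenstein Cohen--Macaulay local ring of dimension at least three containing a field. Then $\ul(R)=\ocms(R)$ if and only if $R\cong k[[s,t,u]]^{(2)}$.
\item Let $R$ be a complete rational surface singularity over $\C$ which is not regular, and let $Z$ be the fundamental cycle on its minimal resolution. Then $\ul(R)=\ocms(R)$ if and only if $Z\cdot E\le E^2+1$ for each exceptional curve $E$ with $E^2\le-3$.
\item There is a rational surface singularity with infinitely many indecomposable Ulrich modules.
\end{enumerate}
\end{thmm}

Section \ref{cliff} computes $\lend_R(\syz^dk)$ from the tangent cone. Section \ref{comp} shows that $(*)$ amounts to the self-injectivity of this algebra. In Section \ref{class} we find the tangent cones for which it is self-injective, and deduce Theorems \ref{A} and \ref{B}. Section \ref{app} contains the proof of Theorem \ref{C}.

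\section*{Convention}

The ring $(R,\m,k)$ is Cohen--Macaulay local, of dimension $d$ and multiplicity $e$. All $R$-modules are finitely generated. ``Cohen--Macaulay module'' means ``maximal Cohen--Macaulay module'', and the zero module counts as Ulrich. Syzygies $\syz^i$ are taken in minimal free resolutions. The kernels of surjections from free modules onto Cohen--Macaulay modules form the category $\ocm(R)$. We write $\lhom$ and $\lend$ for homomorphisms modulo those factoring through a free module, and $\add M$ for the direct summands of the modules $M^{\oplus n}$. Put
\[
G=\gr_\m R,\qquad X=\Proj G,\qquad \cL=\cO_X(1),\qquad P=\syz^dk,\qquad \Lambda_R=\lend_R(P).
\]
Since $\m$ kills $\Ext^1_R(P,\syz P)=\Ext_R^{d+1}(k,\syz P)$, the ring $\Lambda_R$ is a finite-dimensional $k$-algebra. Such an algebra is {\em Frobenius} if it is isomorphic to its $k$-dual as a left module. Results of \cite{KT} are numbered as in the arXiv version.

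\section{The stable endomorphism algebra of $\syz^dk$}\label{cliff}

In this section we describe $\Lambda_R$ by generators and relations that involve only $G$. We first fix a base change and collect the known results that we use.

\begin{rem}\label{base}
Choose a flat local $\widehat R$-algebra $R'$ which is noetherian and complete, with maximal ideal $\m R'$ and residue field $\overline k$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. The functor $-\otimes_RR'$ commutes with syzygies and canonical duals. It preserves and reflects each of the following:
\begin{itemize}
\item the Ulrich property;
\item membership in $\ocms$ \cite[Corollary 3.4]{KT};
\item the relation $M\cong N$ \cite[IV, 2.5.8]{EGA};
\item the relation $M\in\add N$, which says that the composition map $\Hom(N,M)\otimes\Hom(M,N)\to\End(M)$ is onto.
\end{itemize}
Also $\gr R'=G\otimes_k\overline k$ and $\Lambda_{R'}=\Lambda_R\otimes_k\overline k$. So $\Lambda_R$ is self-injective, or Frobenius, exactly when $\Lambda_{R'}$ is.
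\end{rem}

\begin{lem}[Kobayashi--Takahashi]\label{KT}
Let $R$ be singular with minimal multiplicity. In {\rm(2)--(4)} assume that it has a canonical module $\omega$.
\begin{enumerate}[\rm(1)]
\item The module $\syz N$ is Ulrich for every Cohen--Macaulay module $N$, and $P\in\ocms(R)\subseteq\ul(R)$.
\item The equality $(*)$ holds if and only if $P^\dag\in\ocm(R)$, if and only if $P$ is a quotient of some $\omega^{\oplus n}$.
\item One has $P^\dag\in\add P$ if and only if $\ann_R\lend_R(P^\dag)=\m$, and in that case $(*)$ holds.
\item With the short exact sequences of Ulrich modules, $\ul(R)$ is an exact category with enough projectives and injectives. These form $\add P$ and $\add P^\dag$, respectively.
\end{enumerate}
\end{lem}

These are Proposition 1.6 with Lemma 3.7(1), Theorem 3.8, Corollary 3.10 and Theorem C of \cite{KT}. We also use the following result of Takahashi \cite[Corollary 5.3]{T1}. If $x\in\m\setminus\m^2$ is a nonzerodivisor and $i\ge1$, then
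\begin{equation}\label{split}
\syz^i_Rk/x\syz^i_Rk\cong\syz^i_{R/(x)}k\oplus\syz^{i-1}_{R/(x)}k.
\end{equation}

For the rest of this section, $R$ is singular with minimal multiplicity and $k$ is infinite. Fix a system of parameters $\xx=x_1,\dots,x_d$ with $\m^2=\xx\m$. A Cohen--Macaulay module $M$ is Ulrich if and only if $\m M=\xx M$. We write $x_i$ also for its initial form in $G_1$, and put $S=k[x_1,\dots,x_d]\subseteq G$. By \cite{Sa}, $G$ is a finite free $S$-module and $G/\xx G=\gr(R/(\xx))=k\ltimes k^{e-1}$. Hence the minimal graded free resolution of $k$ over $G$ is linear \cite{BF}, with Poincar\'e series $(1+t)^d/(1-(e-1)t)$. The coefficient of $t^d$ in this series is $e^d$.

The next algebra is the Clifford algebra of the finite map $X\to\Proj S$. Such algebras, and their relation to Ulrich modules, are due to Van den Bergh \cite{V} and Krashen--Lieblich \cite{KL}.

\begin{dfn}
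Let $C=C(G)$ be the $k$-algebra generated by symbols $y^{(i)}$, for $y\in G_1$ and $1\le i\le d$, which are linear in $y$ and subject to the following relations. We require that
\[
y\longmapsto\textstyle\sum_iy^{(i)}\otimes x_i
\]
define a homomorphism of $S$-algebras $G\to C\otimes_kS$, and compare the coefficients of the monomials in $\xx$.
\end{dfn}

Call a graded $G$-module {\em linear} if it is $S$-free with a possibly infinite basis in degree zero. By construction, $V\mapsto V\otimes_kS$ is an equivalence from left $C$-modules to linear $G$-modules with degree-preserving maps.

Since $G$ is commutative, $C$ has an anti-automorphism fixing each $y^{(i)}$. Thus for a finite-dimensional left $C$-module $V$, the dual $V^*=\Hom_k(V,k)$ is a left $C$-module on which the generators act by their transposes. We have
\begin{equation}\label{grdual}
V^*\otimes_kS\cong\Hom_S(V\otimes_kS,S)
\end{equation}
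as $G$-modules. The right side is the graded canonical dual of $V\otimes_kS$, up to a shift.

Let $M$ be an Ulrich $R$-module and put $\overline M=M/\m M$. Then $\gr_\m M=\gr_{(\xx)}M=\overline M\otimes_kS$ is linear. So $M\mapsto\overline M$ is a functor from $\ul(R)$ to $C$-modules. Explicitly, if $y\in\m$, $v\in M$ and $yv=\sum x_iv_i$, then $y^{(i)}\overline v=\overline{v_i}$. In particular, the $C$-module $\overline M$ is determined by $M/\m^2M$.

\begin{prop}\label{rep}
There is an isomorphism $\overline P\cong C$ of $C$-modules, and $\dim_kC=e^d$. For each Ulrich module $M$, reduction modulo $\m$ induces a bijection
\[
\lhom_R(P,M)\longrightarrow\Hom_C(\overline P,\overline M).
\]
In particular, $\Lambda_R\cong C^{\rm op}\cong C$.
\end{prop}

\begin{proof}
We first show by induction that $\gr(\syz^i_Rk)\cong(\syz^i_Gk)(i)$ for all $i\geq0$. Let $0\to K\to F\to\syz^i_Rk\to0$ be a minimal free cover. The kernel of $\gr F\to\gr(\syz_R^ik)$ is $\bigoplus_n(K\cap\m^nF)/(K\cap\m^{n+1}F)$. By the induction hypothesis it is $(\syz_G^{i+1}k)(i)$, which is generated in degree one. Therefore $K\cap\m^{n+1}F=\m^nK+(K\cap\m^{n+2}F)$ for all $n\ge0$. The Artin--Rees lemma gives $K\cap\m^{n+1}F=\m^nK$, and the claim follows.

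Thus $\overline P\otimes_kS\cong(\syz^d_Gk)(d)$. For every $C$-module $V$ we obtain natural isomorphisms
\[
\Hom_C(\overline P,V)\cong\Hom_G(\syz_G^dk,V\otimes S)_{-d}\cong\Ext^d_G(k,V\otimes S)_{-d}\cong V.
\]
The second holds because the $(d-1)$st term of the resolution of $k$ is generated in degree $d-1$, while $V\otimes S$ vanishes in degree $-1$. The third is Rees' isomorphism for the regular sequence $\xx$. Yoneda's lemma gives $\overline P\cong C$, and so $\dim_kC=\mu(P)=e^d$.

Over $R$ we have a surjection, natural in $M\in\ul(R)$,
\[
\Hom_R(P,M)\longrightarrow\Ext^d_R(k,M)\cong\Hom_R(k,M/\xx M)=\overline M,
\]
whose kernel consists of maps factoring through a free module. By naturality it is $f\mapsto\overline f(\xi)$, where $\xi\in\overline P$ is the image of the identity of $P$. Take $M=P$ and identify $\overline P$ with $C$. The endomorphisms of this module are right multiplications, so $\xi C=C$. As $C$ is finite-dimensional, $\xi$ is a unit. Hence evaluation at $\xi$ is a bijection $\Hom_C(\overline P,\overline M)\to\overline M$.

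It follows that $f\mapsto\overline f$ is onto, and that $f$ factors through a free module if $\overline f=0$. Conversely, $P$ has no free summand, so any map from $P$ to a free module $F$ lands in $\m F$. Thus $\overline f=0$ if $f$ factors through a free module.
\end{proof}

The module $C^*$ is the usual injective cogenerator. So $C$ is self-injective if and only if $C^*$ is projective, if and only if $\add C=\add C^*$. It is Frobenius if and only if $C^*\cong C$. The following lemma transports these conditions to $R$.

\begin{lem}\label{lift}
Suppose that $R$ is complete, and let $M$ be an Ulrich module.
\begin{enumerate}[\rm(1)]
\item The module $M^\dag$ is Ulrich, and $\overline{M^\dag}\cong(\overline M)^*$ as $C$-modules.
\item One has $M\in\add P$ if and only if $\overline M$ is projective, and $M\cong P$ if and only if $\overline M\cong C$.
\end{enumerate}
\end{lem}

\begin{proof}
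(1) By \cite[Proposition 3.3.3]{BH}, $M^\dag/\xx M^\dag\cong\Hom_R(\overline M,\omega/\xx\omega)$. Hence $M^\dag$ is Ulrich, and evaluation is a perfect pairing of $\overline{M^\dag}$ and $\overline M$ with values in the socle $k$ of $\omega/\xx\omega$. Take $y\in\m$, $f\in M^\dag$ and $v\in M$, and write $yf=\sum x_if_i$ and $yv=\sum x_iv_i$. Then $\sum x_i(f_i(v)-f(v_i))=0$. As $\xx$ is $\omega$-regular, $f_i(v)-f(v_i)\in\xx\omega$ for each $i$. So each $y^{(i)}$ acts on $\overline{M^\dag}$ by the transpose of its action on $\overline M$.

(2) The ``only if'' parts follow from $\overline P\cong C$. Let $\overline M$ be a direct summand of $C^{\oplus n}$. The ring homomorphism $\End_R(P^{\oplus n})\to\End_C(C^{\oplus n})$ is onto by Proposition \ref{rep}, and its kernel lies in the radical. Since $R$ is complete, idempotents lift. Thus $\overline M\cong\overline{P_1}$ for a direct summand $P_1$ of $P^{\oplus n}$. If $\overline M\cong C$, we take $P_1=P$.

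By Proposition \ref{rep} this isomorphism lifts to a map $P_1\to M$, which is onto by Nakayama's lemma. Both modules are Cohen--Macaulay of multiplicity $\dim_k\overline M$, so the map is bijective.
\end{proof}

\section{Comparison of $(*)$ with self-injectivity}\label{comp}

In this section the residue field is arbitrary. We begin with rings that have a canonical module. The implication (1) $\Rightarrow$ (2) below is a short annihilator computation of the kind used in \cite{Es,KT}; condition (5) is the main new point.

\begin{thm}\label{withomega}
Let $R$ be singular with minimal multiplicity and a canonical module. Then the conditions {\rm(1)--(5)} of Theorem \ref{B} are equivalent. Moreover, $P^\dag\cong P$ if and only if $\Lambda_R$ is Frobenius.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): There is an exact sequence $0\to P^\dag\to F\to N\to0$ with $F$ free and $N$ Cohen--Macaulay. It induces an exact sequence
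\[
\Hom_R(F,P^\dag)\to\End_R(P^\dag)\to\Ext^1_R(N,P^\dag).
\]
The last term is isomorphic to $\Ext^1_R(P,N^\dag)=\Ext_R^{d+1}(k,N^\dag)$, so it is killed by $\m$. Hence multiplication on $P^\dag$ by any element of $\m$ factors through $F$. The identity does not factor through a free module, because $P^\dag$ is a nonzero Ulrich module over a singular ring.

(2) $\Rightarrow$ (3) $\Rightarrow$ (1): This is Lemma \ref{KT}(3).

(3) $\Leftrightarrow$ (4): Dualizing shows that (3) is equivalent to $\add P=\add P^\dag$. Now use Lemma \ref{KT}(4).

For (3) $\Leftrightarrow$ (5) and the last assertion, we may replace $R$ by the ring $R'$ of Remark \ref{base}. Then $\Lambda_R\cong C$ and $\overline{P^\dag}\cong C^*$, and Lemma \ref{lift}(2) applies to $M=P^\dag$.
\end{proof}

Next we remove the hypotheses. Without a canonical module, $P^\dag$ exists only over $\widehat R$, and $(*)$ does not obviously pass to the completion. We therefore approximate $P^\dag$ by a syzygy of a module of finite length. The use of Koszul complexes for this purpose goes back to \cite{T2}, and Step 1 is a variant of \cite[(2.5)]{BHU}.

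\begin{thm}\label{general}
The equality $(*)$ holds if and only if $R$ is singular, has minimal multiplicity, and $\Lambda_R$ is self-injective.
\end{thm}

\begin{proof}
For the ``if'' part, apply Theorem \ref{withomega} to $R'$ and descend by Remark \ref{base}. Conversely, assume $(*)$.

{\em Step 1: $R$ is singular with minimal multiplicity.}
If $R$ were regular, it would be Ulrich but not in $\ocms(R)$. So $R$ is singular. Modulo a system of parameters, $\syz P$ embeds in the maximal ideal times a free module, so it is killed by the socle. Therefore $\syz P=\syz^{d+1}k$ has no free summand, and it is Ulrich by $(*)$.

Pass to $R'$ and take a minimal reduction $\xx$ of $\m'=\m R'$. It is part of a minimal generating set of $\m'$. By $d$ applications of \eqref{split}, $\m'/(\xx)$ is a direct summand of $\syz^{d+1}_{R'}\overline k/\xx\syz^{d+1}_{R'}\overline k$, which is a vector space. Thus $\m'^2\subseteq(\xx)$, and $e=\ell(R'/(\xx))=\edim R-d+1$.

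From now on the notation $\xx,G,S,C$ of Section \ref{cliff} refers to $R'$.

{\em Step 2: there is an Ulrich $R$-module $U$ such that $C^*$ is a direct summand of $\overline{U'}$, where $U'=U\otimes_RR'$.}
Let $M$ be the Ulrich $\widehat R$-module $(\syz^d_{\widehat R}k)^\dag$. Choose a system of parameters $\ba$ of $R$ inside $\m^2$. Then $M/\ba M$ has finite length, and $U=\syz^d_R(M/\ba M)$ is a Cohen--Macaulay $R$-module.

Let $F_\bullet$ be the minimal free resolution of $M$. Its tensor product with the Koszul complex on $\ba$ is the minimal $\widehat R$-free resolution of $M/\ba M$, and $\widehat U$ is the cokernel of the $(d+1)$st differential. Modulo $\ba$, this complex is a direct sum of shifts of $F_\bullet/\ba F_\bullet$. Hence
\[
\widehat U/\ba\widehat U\cong N/\ba N,\qquad\text{where }N=\bigoplus_{i=0}^d(\syz^iM)^{\oplus\binom di}.
\]
The module $N'=N\otimes_{\widehat R}R'$ is Ulrich by Lemma \ref{KT}(1), and $U'/\m^2U'\cong N'/\m^2N'$. It follows that $\m U'=\xx U'+\m^2U'$, so $U'$ and $U$ are Ulrich. It also follows that $\overline{U'}\cong\overline{N'}$ as $C$-modules. The summand $M$ of $N$ contributes $C^*$, by Proposition \ref{rep} and Lemma \ref{lift}(1).

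{\em Step 3: $C$ is self-injective.}
By $(*)$, the module $U'$ embeds in a free $R'$-module $F$ with Cohen--Macaulay cokernel. It lies in $\m F$, since it has no free summand. We get a $G$-linear map
\[
\varphi:(\gr U')(-1)\longrightarrow\gr F
\]
of finite graded free $S$-modules. Modulo $\xx$, it is the map $U'/\xx U'\to\m F/\xx F\subseteq\gr(F/\xx F)$. This is injective because $\xx$ is regular on $F/U'$. So $\varphi$ is a split injection over $S$.

The same is then true of the restriction of $\varphi$ to the summand $(C^*\otimes S)(-1)$. The cokernel of this restriction is $S$-free, hence a Cohen--Macaulay $G$-module.

Let $A$ be the localization of $G$ at $G_+$. It is singular, has minimal multiplicity and a canonical module, and $\gr A=G$. By \eqref{grdual} and the proof of Proposition \ref{rep}, $C^*\otimes S$ localizes to $(\syz^d_A\overline k)^\dag$. Thus $(\syz^d_A\overline k)^\dag\in\ocm(A)$. By Lemma \ref{KT}(2) and Theorem \ref{withomega}, $\Lambda_A$ is self-injective. Finally, $\Lambda_A\cong C\cong\Lambda_{R'}$ by Proposition \ref{rep}.
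\end{proof}

\section{Tangent cones with a self-injective Clifford algebra}\label{class}

Until the proof of Theorems \ref{A} and \ref{B}, the field $k$ is algebraically closed. We let $G$ be a standard graded $k$-algebra whose localization $A$ at $G_+$ is Cohen--Macaulay of dimension $d$ and has minimal multiplicity $e\ge2$. The preceding sections apply to $A$. In particular $C=C(G)\cong\Lambda_A$ does not depend on $\xx$, up to isomorphism.

If $d\ge2$, sheafification identifies finite-dimensional $C$-modules with the coherent sheaves on $X$ whose direct image on $\Proj S=\PP^{d-1}$ is trivial. These are the {\em Ulrich sheaves}. A sheaf $\cF$ is Ulrich if and only if $\cF\otimes\cL^{-i}$ has no cohomology for $1\le i\le d-1$; see \cite[Section 2]{ES}. The corresponding $C$-module is $H^0(\cF)$. Ulrich sheaves are closed under extensions, and the equivalence is exact in both directions.

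We first treat the cases in which $C$ can be written down.

\begin{prop}\label{easy}
\begin{enumerate}[\rm(1)]
\item If $d=0$, then $C=k$.
\item If $d=1$, then $C$ is self-injective if and only if it is Frobenius, if and only if $X$ is Gorenstein.
\item If $e=2$, then $C$ is Frobenius.
\item If $G=k[s,t,u]^{(2)}$, then $C$ is the algebra of $8\times8$ matrices over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) There are no generators.

(2) By definition $C=G/(x_1-1)$, which is the commutative coordinate ring of the finite scheme $X$.

(3) We have $G=S[y]/(y^2-ly-q)$ with $l\in S_1$ and $q\in S_2$. So $C$ is generated by the elements $Y_i=y^{(i)}$, and $Y_i^2$ and $Y_iY_j+Y_jY_i$ are linear combinations of $1,Y_1,\dots,Y_d$. Filter $C$ by word length. The associated graded algebra is a quotient of the exterior algebra on $d$ generators, and equals it since $\dim_kC=2^d$. Let $\lambda:C\to k$ be the projection to the top piece of the filtration. Looking at leading terms, we see that $(c,c')\mapsto\lambda(cc')$ is nondegenerate.

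(4) Here $X=\PP^2$, $\cL=\cO(2)$ and $\dim_kC=4^3=64$. The tangent bundle $\mathcal T$ is Ulrich, as is well known: $\mathcal T(-2)$ has no cohomology by the Euler sequence, and $\mathcal T(-4)$ is its Serre dual. Every Ulrich sheaf on $X$ is locally free, with $h^0$ equal to four times its rank. No line bundle on $\PP^2$ has $h^0=4$. Hence $H^0(\mathcal T)$ is a simple $C$-module of dimension $8$. By Burnside's theorem $C$ maps onto $\End_k(H^0(\mathcal T))$, and the dimensions agree.
\end{proof}

Now let $d=2$. Then $X\subseteq\PP^e$ is a curve of degree $e$ without embedded points. Since $G\cong S\oplus S(-1)^{\oplus(e-1)}$, we have $h^0(\cO_X)=1$ and $h^1(\cO_X)=0$. So each reduced irreducible component $X_i$ has $h^1(\cO_{X_i})=0$, and is isomorphic to $\PP^1$.

Let $n_i(\cF)$ denote the length of a coherent sheaf $\cF$ at the generic point of $X_i$, and put $n_i=n_i(\cO_X)$. For a vector bundle $\cU$ of rank $r$, d\'evissage on $\cF$ gives
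\begin{equation}\label{RR}
\chi(\cU\otimes\cF)=r\chi(\cF)+\textstyle\sum_in_i(\cF)\deg(\cU|_{X_i}).
\end{equation}
Put $a_i=\deg(\cL|_{X_i})>0$, so that $\sum n_ia_i=e$. If $X$ is Gorenstein, put $b_i=\deg(\omega_X^{-1}|_{X_i})$. Then $\sum n_ib_i=2$, by \eqref{RR} and $\chi(\omega_X)=-1$.

\begin{lem}\label{conic}
Let $d=2$. The curve $X$ is a plane conic if and only if it is Gorenstein and $b_i>0$ for all $i$.
\end{lem}

\begin{proof}
The canonical sheaf of a plane conic is the restriction of $\cO_{\PP^2}(-1)$, which proves one direction. For the other, $\sum n_ib_i=2$ leaves three cases.

If $X$ is irreducible and $n_1=1$, then it is reduced, and $X\cong\PP^1$.

If $X$ has two components, then it is reduced, and $\chi(\cO_X)=1$ shows that $X_1\cap X_2$ has length one. So $X$ is a pair of lines.

If $X$ is irreducible and $n_1=2$, then its nilradical $\cN$ has square zero and is a line bundle on $X_1$, because there are no embedded points. As $\chi(\cN)=0$, we have $\cN\cong\cO_{\PP^1}(-1)$. The square-zero extensions of $\PP^1$ by $\cN$ are classified by $H^1(\mathcal T_{\PP^1}\otimes\cN)=0$. So $X$ is isomorphic to a double line in $\PP^2$.
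\end{proof}

\begin{prop}\label{two}
Let $d=2$. Then $C$ is self-injective if and only if $X$ is a plane conic. In this case $C$ is Frobenius if and only if either $X$ is irreducible or $a_1=a_2$.
\end{prop}

\begin{proof}
Define a vector bundle $\cW$ of rank $e$ by the exact sequence
\[
0\to\cW\to G_1\otimes_k\cO_X\to\cL\to0.
\]
Then $\deg(\cW|_{X_i})=-a_i$, and $\cW^\vee$ is globally generated. Since $C\otimes S\cong(\syz^2_Gk)(2)$, the Ulrich sheaves corresponding to $C$ and $C^*$ are
\[
\cP=\cW\otimes\cL,\qquad\cI=\mathcal{H}om(\cP,\omega_X\otimes\cL^2)=\cW^\vee\otimes\omega_X\otimes\cL.
\]
The second formula follows from \eqref{grdual} and duality for the finite map $X\to\PP^1$.

Suppose that $C$ is self-injective, so that $\add\cP=\add\cI$. Then $\cI$ is locally free, and hence $X$ is Gorenstein. Also $\cW\otimes\omega_X^{-1}$ belongs to $\add\cW^\vee$, so it is globally generated. Its degree $eb_i-a_i$ on $X_i$ is therefore nonnegative, which forces $b_i>0$. By Lemma \ref{conic}, $X$ is a plane conic.

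Conversely, suppose that $X\cong\Proj H$ with $H=k[s,t,u]/(q)$ and $q$ a nonzero quadratic form. Let $\cA$ be the polarization given by $H$. A sheaf $\cF$ is Ulrich for $\cL$ exactly when $\cF\otimes\cL^{-1}$ has no cohomology, and likewise for $\cA$. So tensoring with $\cL^{-1}\otimes\cA$ is an equivalence between the two categories of Ulrich sheaves. Thus $C$ is Morita equivalent to $C(H)$, which is self-injective by Proposition \ref{easy}(3).

Assume now that $C$ is self-injective. Both $\cP$ and $\cI$ are projective objects among Ulrich sheaves, and are vector bundles of rank $e$. If $\cU$ is one of them and $\cF$ is Ulrich, then $H^1(\cU^\vee\otimes\cF)=\Ext^1_X(\cU,\cF)=0$. Therefore
\[
\dim_k\Hom_X(\cU,\cF)=\chi(\cU^\vee\otimes\cF),
\]
which by \eqref{RR} depends on $\cU$ only through its degrees on the $X_i$. A projective $C$-module is determined by the dimensions of its spaces of maps to the simple modules. Hence $\cP\cong\cI$ if and only if the two bundles have the same degree on each $X_i$.

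These degrees are $(e-1)a_i$ and $(e+1)a_i-eb_i$. So $C$ is Frobenius if and only if $2a_i=eb_i$ for all $i$. If $X$ is irreducible, this follows from $n_1a_1=e$ and $n_1b_1=2$. Otherwise $b_1=b_2=1$ and $a_1+a_2=e$, and it means $a_1=a_2$.
\end{proof}

The higher-dimensional case is handled by hyperplane sections. It is essential that the next lemma, whose argument is contained in the proof of \cite[Theorem 3.8]{KT}, applies to special hyperplanes as well as general ones.

\begin{lem}\label{hyper}
If $C(G)$ is self-injective and $l\in G_1$ is a nonzerodivisor, then $C(G/lG)$ is self-injective.
\end{lem}

\begin{proof}
The ring $A/lA$ again has minimal multiplicity $e$. By Theorem \ref{withomega} and Lemma \ref{KT}(2), there is a surjection $\omega_A^{\oplus n}\to\syz^d_Ak$. Reducing modulo $l$ and using \eqref{split}, we get a surjection $\omega_{A/lA}^{\oplus n}\to\syz^{d-1}_{A/lA}k$. Now apply the same two results to $A/lA$.
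\end{proof}

\begin{prop}\label{three}
Let $d\ge3$ and $e\ge3$. If $C$ is self-injective, then $d=3$ and $G\cong k[s,t,u]^{(2)}$.
\end{prop}

\begin{proof}
First let $d=3$, so that $X\subseteq\PP^{e+1}$ is a Cohen--Macaulay surface. Write its fundamental cycle as $\sum m_j[Y_j]$. Let $H$ be any hyperplane containing no $Y_j$. By Lemma \ref{hyper} and Proposition \ref{two}, $X\cap H$ is a plane conic. So the cycle
\[
[X\cap H]=\textstyle\sum_jm_j[Y_j\cap H]
\]
is a sum of at most two smooth curves, counted with multiplicity.

Suppose that $X$ is not integral. Then $\sum m_j=2$, and each $[Y_j\cap H]$ is a single smooth curve with multiplicity one. As $e\ge3$, some $Y_j$ is not a plane. Choose a smooth point $p$ of $Y_j$ lying on no other component, and let $T$ be the embedded tangent plane to $Y_j$ at $p$. No component of $X$ lies in $T$, for it would equal $T$ and so contain $p$. Thus a general hyperplane $H\supseteq T$ contains no component of $X$. The divisor $Y_j\cap H$ has multiplicity at least two at $p$, which is a contradiction.

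So $X$ is an integral nondegenerate surface of degree $\operatorname{codim}X+1\geq3$. By the theorem of del Pezzo and Bertini \cite[Theorem 1]{EH}, it is either the Veronese surface or a rational normal scroll $S(a,b)$ with $0\le a\le b$ and $a+b=e$. The scroll has a hyperplane section consisting of $b$ distinct lines of the ruling, together with a directrix if $a>0$. If $a=0$, then $b\ge3$, and if $a>0$, then $b\ge2$. In either case this section has at least three components, which is impossible. Hence $X$ is the Veronese surface, and $G$ is its homogeneous coordinate ring.

It remains to exclude $d\ge4$. By Lemma \ref{hyper} we may assume $d=4$. For each nonzerodivisor $l\in G_1$, the ring $G/lG$ is the Veronese ring. As this is a domain, so is $G$. Consequently every hyperplane section of the threefold $X\subseteq\PP^6$ is a smooth surface. This fails for a hyperplane containing the tangent space at a smooth point of $X$.
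\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $k$ be arbitrary again. By Theorem \ref{general}, Remark \ref{base} and Proposition \ref{rep}, the equality $(*)$ holds if and only if $R$ is singular with minimal multiplicity and $C(G\otimes_k\overline k)$ is self-injective. By Propositions \ref{easy}, \ref{two} and \ref{three}, the last condition means that one of (a)--(d) holds over $\overline k$.

Each of (a)--(d) descends to $k$. This is clear for (a) and (c). If $X\otimes_k\overline k$ is a plane conic, then $\omega_X^{-1}$ embeds $X$ as a conic in $\PP^2_k$. If $G\otimes_k\overline k$ is the Veronese ring, then $\omega_X^{-1}\otimes\cL^{-1}$ becomes $\cO_{\PP^2}(1)$ over $\overline k$. So it defines an isomorphism $X\cong\PP^2_k$, under which $\cL\cong\cO(2)$. Then $G=\bigoplus_nH^0(\cL^n)\cong k[s,t,u]^{(2)}$. This proves Theorem \ref{A}.

The equivalences in Theorem \ref{B} are part of Theorem \ref{withomega}, which also says that $P^\dag\cong P$ if and only if $C(G\otimes_k\overline k)$ is Frobenius. By the same three propositions, this algebra is self-injective but not Frobenius precisely in the stated exceptional case.
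\end{proof}

\begin{rem}
For $d>0$ and $k$ infinite, $(*)$ implies that $R$ is almost Gorenstein, and the converse holds for rings of minimal multiplicity when $d=1$ \cite[Theorem B]{KT}. The converse fails for every $d\ge2$. The ring $k[[t^3,t^4,t^5]][[z_2,\dots,z_d]]$ has minimal multiplicity and is almost Gorenstein by \cite[Theorem 3.7]{GTT}. It is not in the list of Theorem \ref{A}, since $X$ is a triple structure on a linear space.
\end{rem}

\section{Applications}\label{app}

In this section we prove Theorem \ref{C}. Two of its parts require lifting vector bundles from $X$ to the blow-up. This is a standard technique; see \cite{IMW} for a recent application to Ulrich modules.

Let $Y\to\operatorname{Spec}R$ be the blow-up of $\m$, and put $\cJ=\m\cO_Y$. Then $\cJ$ defines $X$ as a Cartier divisor on $Y$, and $\cJ^n/\cJ^{n+1}=\cL^n$.

\begin{lem}\label{bundle}
Let $R$ be complete, and let $\cE$ be a vector bundle on $X$.
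\begin{enumerate}[\rm(1)]
\item If $H^2(\mathcal{E}nd(\cE)\otimes\cL^n)=0$ for all $n>0$, then $\cE$ extends to a vector bundle $\widetilde\cE$ on $Y$. If $H^1(\mathcal{E}nd(\cE)\otimes\cL^n)=0$ for all $n>0$, then any two extensions are isomorphic by a map inducing the identity of $\cE$.
\item Let $\widetilde\cE$ be an extension of $\cE$, and put $M=H^0(\widetilde\cE)$. Suppose that $H^1(\cE\otimes\cL^n)=0$ for all $n\ge0$, and that the $G$-module $\Gamma=\bigoplus_{n\ge0}H^0(\cE\otimes\cL^n)$ is generated in degree zero. Then $H^0(\cJ^n\widetilde\cE)=\m^nM$ for all $n\geq0$, and $\gr M\cong\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The given groups contain the obstructions to extending a bundle, or an isomorphism, to the successive infinitesimal neighborhoods of $X$. Now apply Grothendieck's existence theorem \cite[III, 5.1.4]{EGA}.

(2) The modules $M_n=H^0(\cJ^n\widetilde\cE)$ form an $\m$-stable filtration of $M$ \cite[III, 3.3.2]{EGA}. We have $H^1(\cJ^n\widetilde\cE)=0$ for large $n$ by Serre vanishing, and then for all $n\ge0$ by descending induction. So $M_n/M_{n+1}=\Gamma_n$. The hypothesis on $\Gamma$ gives $M_n=\m^nM+M_{n+1}$ for all $n$. As the filtration is $\m$-stable, $M_n=\m^nM$.
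\end{proof}

\subsection{The case of dimension at least three}

By \cite[Theorem 4.1]{DDD}, the equality $\ul(R)=\add\syz^dk$ holds if and only if $R$ has minimal multiplicity and all short exact sequences of Ulrich modules split. The following result contains Theorem \ref{C}(1). It also classifies the non-Gorenstein rings with this splitting property in the dimensions beyond those characterized in \cite{DDD}.

\begin{cor}\label{ver}
Let $R$ be non-Gorenstein with $d\ge3$. The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\ul(R)=\ocms(R)$.
\item $\ul(R)=\add\syz^dk$.
\item $G\cong k[s,t,u]^{(2)}$.
\end{enumerate}
If $R$ contains a field, they are also equivalent to $\widehat R\cong k[[s,t,u]]^{(2)}$.
\end{cor}

\begin{proof}
A Cohen--Macaulay ring of multiplicity two is Gorenstein, so (1) $\Rightarrow$ (3) follows from Theorem \ref{A}.

Assume (3). Then $R$ has minimal multiplicity, and $C(G\otimes_k\overline k)$ is semisimple by Proposition \ref{easy}(4). Lemma \ref{lift}(2) and Remark \ref{base} give (2).

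Under (2) the ring has minimal multiplicity, as recalled above. So $\add P\subseteq\ocms(R)\subseteq\ul(R)$ by Lemma \ref{KT}(1), and (1) follows.

For the last assertion, it suffices to show that a complete ring $R$ which contains a field and satisfies (3) is isomorphic to $k[[s,t,u]]^{(2)}$. We have $X=\PP^2$ and $\cL=\cO(2)$. By Lemma \ref{bundle}(1), $\cO(1)$ extends to a line bundle $\cA$ on $Y$, and $\cA^2\cong\cJ$ compatibly with the restrictions to $X$. Lemma \ref{bundle}(2), applied to $\cO_Y$ and $\cA$, shows that $H^0(\cJ)=\m$ and that $s,t,u$ lift to sections of $\cA$.

The six pairwise products of these lifts generate $\m$. They form a symmetric $3\times3$ matrix whose $2\times2$ minors vanish. These minors define the Veronese ring, so a choice of coefficient field gives a surjection $k[[s,t,u]]^{(2)}\to R$. It is bijective because the source is a domain of the same dimension as $R$.
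\end{proof}

\subsection{Rational surface singularities}

Let $R$ be a complete rational surface singularity over $\C$ which is not regular. Let $\widetilde Y$ be its minimal resolution, with exceptional curves $E_i$, canonical divisor $K$ and fundamental cycle $Z$. We recall the following facts from \cite{Ar,Li}. The ring $R$ has minimal multiplicity, and $\m\cO_{\widetilde Y}=\cO_{\widetilde Y}(-Z)$. The blow-up $Y$ is normal with rational singularities. The map $\widetilde Y\to Y$ is its minimal resolution, and contracts exactly the curves with $Z\cdot E_i=0$.

\begin{proof}[Proof of Theorem \ref{C}{\rm(2)}]
The Cartier divisor $X$ contains all closed points of $Y$. So $X$ is Gorenstein if and only if $Y$ is, that is, if and only if every contracted curve has $E_i^2=-2$. In that case $\omega_Y(X)$ pulls back to $\cO(K+Z)$. By adjunction, $\omega_X$ then has degree $(K+Z)\cdot E_i$ on the image of each noncontracted curve $E_i$.

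By Theorem \ref{A} and Lemma \ref{conic}, $(*)$ therefore holds if and only if each $E_i$ satisfies one of the following:
\begin{itemize}
\item $Z\cdot E_i=0$ and $E_i^2=-2$;
\item $Z\cdot E_i<0$ and $(K+Z)\cdot E_i<0$.
\end{itemize}
Recall that $K\cdot E_i=-2-E_i^2$ and $Z\cdot E_i\le0$. So the condition is automatic if $E_i^2=-2$. If $E_i^2\le-3$, it is equivalent to $Z\cdot E_i\le E_i^2+1$.
\end{proof}

For comparison, $R$ is nearly Gorenstein if and only if the same curves satisfy $Z\cdot E_i\le E_i^2+2$ \cite[Theorem 1.3]{MOWY}. For a cyclic quotient singularity, our criterion says that all interior curves of the chain are $(-2)$-curves. This is the case covered by \cite{NY}; see \cite[Remark 4.8]{KT}.

\begin{ex}\label{fifth}
Let $R=\C[[s^5,s^3t,st^2,t^5]]$, the cyclic quotient singularity of type $\frac15(1,2)$. Its exceptional divisor consists of a $(-3)$-curve $E_1$ and a $(-2)$-curve $E_2$, and $Z=E_1+E_2$. We have $Z\cdot E_1=-2$ and $Z\cdot E_2=-1$. So $(*)$ holds, and $X$ has components of degrees $2$ and $1$. By Theorem \ref{B}, $(\syz^2\C)^\dag\not\cong\syz^2\C$. Thus cyclic quotient singularities do have to be excluded in \cite[Theorem B]{KT}.
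\end{ex}

\begin{proof}[Proof of Theorem \ref{C}{\rm(3)}]
Take a configuration of smooth rational curves in which a $(-5)$-curve $E_0$ meets four disjoint $(-2)$-curves $E_1,\dots,E_4$ transversally, at points $p_1,\dots,p_4$. The divisor $Z=\sum E_i$ satisfies $Z\cdot E_i=-1$ for all $i$ and has arithmetic genus zero. So the configuration contracts to a rational singularity with fundamental cycle $Z$ \cite{Ar}. Let $R$ be its complete local ring. Then $Y=\widetilde Y$, the curve $X$ is the nodal curve $Z$, and $e=5$.

Let $l_1,\dots,l_4\subseteq\C^2$ be distinct lines through the origin whose cross-ratio differs from that of $p_1,\dots,p_4$. Construct a vector bundle $\cF$ of rank two on $X$ from $\C^2\otimes\cO(1)$ on $E_0$ and $\cO\oplus\cO(-1)$ on each other $E_i$. Glue at $p_i$ so that the fiber of the summand $\cO$ corresponds to $l_i$.

A global section of $\cF$ is the same as a linear map $\C^2\to\C^2$ that sends the line representing $p_i$ into $l_i$ for each $i$. Such a map cannot have rank two, by the condition on cross-ratios. It cannot have rank one, since then three of the $l_i$ would coincide. So $H^0(\cF)=0$. As $\chi(\cF)=4+4\cdot1-4\cdot2=0$, we also have $H^1(\cF)=0$. Thus $\cE=\cF\otimes\cL$ is an Ulrich sheaf.

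By Lemma \ref{bundle}, there is an $R$-module $M$ with $\gr M\cong H^0(\cE)\otimes S$. Then $\xx$ is $M$-regular and $\m M=\xx M$. So $M$ is Ulrich, with $h^0(\cE)=10$ generators.

The module $M$ determines $\gr M$, and hence $\cF$. The subbundle $\cO$ of $\cO\oplus\cO(-1)$ is canonical, and the automorphism group of $\C^2\otimes\cO(1)$ is $\mathrm{GL}_2(\C)$. So $\cF$ determines the cross-ratio of the $l_i$. We obtain infinitely many nonisomorphic Ulrich modules with ten generators. These cannot all be built from finitely many indecomposable ones.
\end{proof}

For this ring, $\ocm(R)$ has only finitely many indecomposable objects by \cite[Proposition 1.7]{KT}. So the example answers \cite[Question 1.11]{KT} as well as \cite[Question 1.10]{KT}.

\end{document}
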